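\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}

\begin{document}
\title{Rejection-free Geometric Cluster Algorithm beyond the Solvent Percolation Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geometric cluster algorithms move large particles through a bath of small ones without rejection, but fail once the bath is so dense that the clusters percolate. We construct an exact, non-local and rejection-free cluster move that overcomes this threshold. The solvent is evaporated from a moat around the cluster and condensed again after the reflection, and local values of the work decide where the moat runs. We prove that, at any density at which the pure solvent has strong spatial mixing, the clusters in a dilute, stable suspension remain finite. A colloid of size ratio $\alpha$ is then relocated in $d$ dimensions at a cost $O(\alpha^d)$, the lowest possible order. For an explicit soft solvent this holds at all densities, whereas the conventional clusters provably percolate at high density.
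\end{abstract}

\maketitle

Cluster Monte Carlo (MC) methods owe their power to moves that are both large and certain to be accepted. They originated in lattice spin models~\cite{sw,wolff} and were carried over to hard spheres by Dress and Krauth~\cite{dk}. The generalized geometric cluster algorithm (GCA) of Liu and Luijten~\cite{ll04,ll05} extended them to arbitrary pair potentials and accelerated the simulation of size-asymmetric mixtures by orders of magnitude. Its clusters, however, engulf the system above a packing fraction of typically $0.23$--$0.25$~\cite{ll04}. This threshold lies well below the density of a liquid and does not signal any phase transition. It rules out a dense explicit solvent, even if only a few colloids are present. In this Letter, we present a rejection-free geometric move whose clusters remain finite in dilute, stable suspensions at every solvent density, provided that the influence of boundary conditions on the pure solvent decays exponentially. The move also admits many-body solvent interactions, and both its correctness and its cost are established analytically.

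The GCA has been adapted to anisotropic particles~\cite{sinkovits} and to phase coexistence with a grand-canonical small species~\cite{ashton10}, but the threshold has remained. Implicit-depletant schemes~\cite{glaser} avoid it for small particles that do not interact with each other. Virtual-move MC~\cite{whitelam} employs small displacements and an acceptance test. Event-chain algorithms~\cite{bernard,michel} are rejection-free at high density and have recently been applied to strongly asymmetric mixtures~\cite{patel}, but their moves are local. Staged insertion~\cite{ashton11} and nonequilibrium candidate moves~\cite{nilmeier} can make room for a solute in a solvent, at the price of rejections. Finally, perfect samplers based on spatial mixing~\cite{feng,anand} generate configurations of a whole fluid, and require mixing of the system that is being sampled. To our knowledge, no earlier method relocates a large particle in a dense interacting solvent without rejection and at a cost proportional to its volume. Our construction uses the path identity of Jarzynski, Crooks and Neal~\cite{jarzynski,crooks,neal}, the multi-spin bond rule of Kandel and Domany~\cite{kd}, auxiliary variables for alternatives that are not currently realized~\cite{carlin,andrieu}, and a block geometry of the kind used in Refs.~\cite{olivieri,brandao}. The new element is that the bonds are drawn from \emph{work} values. Unlike pair energies, these can be made nearly independent of the configuration.

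We consider $N_c$ colloids at positions $\mathbf R_j$ in a periodic cube of side $L$ in $d\ge2$ dimensions, immersed in a solvent of fixed activity $z$. Energies are in units of $k_{\rm B}T$. Distances refer to the maximum norm, but spheres are Euclidean. The energy $H(y)$ of a solvent configuration $y$ may contain pair and many-body terms, each of which vanishes if two of its particles are more than $r$ apart. A colloid couples in an arbitrary way to the solvent inside its \emph{solvation sphere}, a solid sphere of diameter $D=\alpha r$. Colloids interact via a pair potential $V$ that is bounded from below and vanishes beyond $2D$. All terms are invariant under translations and point reflections, and adding a solvent particle never lowers the energy by more than a constant $E_0\ge0$. This covers all finite-range repulsions, as well as hard cores with bounded finite-range attractions.

The GCA reflects a particle $i$ in a random pivot and recruits each neighbor $j$ with probability $\max[1-e^{-\Delta_{ij}},0]$, where $\Delta_{ij}$ is the change in pair energy if $j$ stays behind. In a dense solvent the reflected particles keep landing on further particles, so that this process does not stop. One might instead empty a fixed shell around the colloid gradually, reflect the interior, refill the shell, and accept on the basis of the total work, in the spirit of Ref.~\cite{nilmeier}. This has two disadvantages. (i)~The move can be rejected. (ii)~Dissipation accumulates over the entire shell, so one expects that the switching has to be slowed down as $\alpha$ grows. We avoid both by testing the work patch by patch, and letting the cluster grow wherever a patch fails.

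Each move starts with a uniformly chosen pivot and a uniformly chosen seed colloid. An overbar denotes the image under reflection in the pivot. We lay down a cubic grid of spacing $a=6(d+1)b$ with a vertex on the pivot. Here $b>3r$ is a parameter, and $L\ge4a$ is a multiple of $2a$. The vertices, edges, plaquettes, \dots, cubes of the grid are called \emph{faces}. The \emph{core} $C_f$ of a $k$-dimensional face $f$ consists of the points within $\ell_k=3b(d-k)$ of $f$ that are not within $\ell_j$ of any face of dimension $j<k$.

If two faces $f$ and $g$ are \emph{unrelated}, i.e., neither contains the other, their cores are at least $3b$ apart. Indeed, let $k=\dim f\le\dim g$, and suppose that a point of $C_f$ is closer than $3b$ to $C_g$. It is then closer than $\ell_k+3b\le a/2$ to both faces. Inspection of each coordinate shows that $f\cap g$ is then nonempty and is also closer than $\ell_k+3b$ to the point. This intersection is a face of dimension $j<k$, and $\ell_k+3b\le\ell_j$, so the point cannot lie in $C_f$. In particular, the cores partition the system. The \emph{block} $B_f$ consists of the points within $b$ of $C_f$ that lie in the core of $f$ or of one of its subfaces. Blocks of unrelated faces are at least $b>r$ apart. Cores and blocks are unions of cubes of side $b$, and $|B_f|\le(2a)^d$.

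A face is \emph{pinned} if it is a vertex, or if it is contained in a face whose block meets a solvation sphere or the image of one. All other faces are \emph{free}, so that their blocks contain pure solvent. An \emph{island} is a connected component of the union of pinned faces, merged with its image. It carries the particles in its cores. Cores of different islands are at least $3b$ apart, so every solvation sphere lies in a single island. Thus, once all free cores are empty, the content of any island can be reflected without changing any energy other than $V$. Such a reflection also leaves the set of pinned faces unchanged.

To empty or fill the core of a free face $f$, we hold the solvent $\psi$ outside $B_f$ fixed and multiply the activity in $C_f$ by $\lambda\in[0,1]$. Let $\nu_\lambda$ be the resulting unnormalized Boltzmann measure on the block, $Z_\lambda$ its total mass, and $N(y)$ the number of particles in the core. For $t=0,\dots,n$ we set $\lambda_t=n^{t/n-1}$, and let $K_t$ consist of $m$ steps of a block sampler that satisfies detailed balance for $\nu_{\lambda_t}$. The sampler sees only particles within $r$ of the block and treats mirror images alike.

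A \emph{condensation} run starts from a configuration $y_*$ with an empty core. It forms $y_0$ by adding an ideal gas of activity $\lambda_0z$ to the core, and then draws $y_{t+1}$ from $y_t$ with $K_t$, for $t=0,\dots,n$. An \emph{evaporation} run starts from $y_{n+1}$, draws $y_t$ from $y_{t+1}$ with $K_t$, for $t=n,\dots,0$, and obtains $y_*$ by deleting whatever is left in the core. In both directions the path is assigned the weight $w$, where
\begin{align}
\ln w={}&\lambda_0z|C_f|-H(y_0\cup\psi)+H(y_*\cup\psi)\nonumber\\
&+\frac{\ln n}{n}\sum_{t=1}^nN(y_t)\;.\label{eq:w}
\end{align}
Thus $-\ln w$ is the work of condensation along the path. If $y_0$ has infinite energy, a condensation run is abandoned, with output $y_*$ and $w=0$. The path probabilities obey~\cite{crooks,neal}
\begin{equation}
\nu_1(dy_{n+1})\,P_{\rm evap}=w\,\nu_0(dy_*)\,P_{\rm cond}\;.\label{eq:path}
\end{equation}
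To verify this, reverse $K_n,\dots,K_0$ in turn by detailed balance. Each passage from $\nu_{\lambda_t}$ to $\nu_{\lambda_{t-1}}$ yields one term of the sum in Eq.~\eqref{eq:w}. The remaining terms give the density of $\nu_{\lambda_0}$ with respect to the product of $\nu_0$ and the ideal gas.

Free faces are evaporated in order of decreasing dimension and condensed in order of increasing dimension. Runs on unrelated faces do not influence each other. When $f$ is processed, the cores of all larger faces containing it are empty. Therefore a condensation run on $f$ depends only on the content of its pinned subfaces and on the runs on its free subfaces. By induction, it involves only the islands that contain a vertex of $f$, of which there are at most $2^d$.

We now give every island an Ising spin, where $+$ means that it stays and $-$ that it is reflected. The cluster move consists of four steps.

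(a) Evaporate all free faces of the current configuration $X$. Call the result $x$, and let $x^s$ be $x$ with its islands reflected according to the spins $s$. Store the path on face $f$ as the \emph{record} $\omega(f,+)$.

(b) Create a record $\omega(f,\sigma)$ for every other spin pattern $\sigma$ on the islands of $f$. The records come in pairs, $\omega(\bar f,-\sigma)$ being the mirror image of $\omega(f,\sigma)$. In each pair that was not fixed in step~(a), one member is generated by a fresh condensation run. Its input is obtained from $x^\sigma$ by applying the records $\omega(g,\sigma)$ of the free subfaces $g$ of $f$.

(c) Introduce a \emph{coupling} $\tau$ for each pair $\{f,\bar f\}$ of free faces, with weight $w_\tau(\sigma)=w(f,\sigma)\,w(\bar f,\sigma)$. Introduce one also for each pair of colloids, with $w_\tau(\sigma)=\exp[-V(\mathbf R_i^\sigma-\mathbf R_j^\sigma)]$. In both cases $w_\tau(-\sigma)=w_\tau(\sigma)$. Activate the couplings independently, with probabilities
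\begin{equation}
p_\tau=1-\frac{w_\tau^{\min}}{w_\tau(+)}\;,\qquad w_\tau^{\min}=\min_\sigma w_\tau(\sigma)\;.\label{eq:p}
\end{equation}
An active coupling ties all its islands together. The cluster consists of the islands that are connected to the seed.

(d) Set $s=-$ on the cluster and $s=+$ elsewhere. The new configuration $Y$ is obtained from $x^s$ by applying the records $\omega(f,s)$ in the direction of condensation. It is always accepted.

For two colloids, Eq.~\eqref{eq:p} is the bond probability of Ref.~\cite{ll04}. For the solvent, the move has a simple interpretation. Call a face \emph{split} if it has vertices both inside and outside the cluster. Every face containing a split face is itself split, so the split faces may be evaporated first and condensed last. On all other faces, step~(d) merely retraces step~(a) or its mirror image. Thus the net effect is to drain a moat, formed by the split cores, to reflect what it encloses, and to refill it.

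Accordingly, nothing needs to be computed far from the cluster. As in the Wolff algorithm, a coupling is examined only after one of its islands has joined. Its records require runs only on faces that share a vertex with $f$ or $\bar f$, and the number of these runs is bounded in terms of $d$ alone.

The move is meant to be mixed at random with conventional displacements, insertions and deletions, and the combination is ergodic whenever these are. To prove detailed balance, we fix the pivot and the seed, and draw $X$ from equilibrium. Let $\Pi(dx)$ be the Boltzmann measure of configurations with empty free cores, with the factors $e^{-V}$ omitted. Let $Q_x(d\omega)$ be the distribution that the records would have if all pairs, including those of step~(a), were generated by condensation. By symmetry, it does not matter which member of a pair is generated. Applying Eq.~\eqref{eq:path} to one face after another shows that steps (a) and~(b) produce $(x,\omega)$ with weight $\Pi(dx)Q_x(d\omega)\prod_\tau w_\tau(+)$. Together with the set $\mathcal A$ of active couplings, the weight is
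\begin{equation}
\Pi(dx)\,Q_x(d\omega)\prod_{\tau\in\mathcal A}\bigl[w_\tau(+)-w_\tau^{\min}\bigr]\prod_{\tau\notin\mathcal A}w_\tau^{\min}\;.\label{eq:joint}
\end{equation}

Now consider the map that replaces $x$ by $x^s$ and $\omega(f,\sigma)$ by $\omega(f,\sigma s)$, and keeps $\mathcal A$. It preserves the islands and the cluster, and hence is self-inverse. It preserves $\Pi$, because the islands interact only via $V$. It carries $Q_x$ into $Q_{x^s}$, because $(x^s)^\sigma=x^{\sigma s}$. It permutes the patterns of each coupling and so leaves $w_\tau^{\min}$ unchanged. Finally, $s$ is constant on the islands of an active coupling, for which therefore $w_\tau(s)=w_\tau(+)$. The map thus preserves the weight~\eqref{eq:joint} and interchanges $X$ and $Y$. Consequently
\begin{equation}
P_{\rm eq}(dX)\,T(X\to dY)=P_{\rm eq}(dY)\,T(Y\to dX)\;.
\end{equation}
This holds at any density and for any $b$, $n$ and $m$, however far from equilibrium the runs are.

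The efficiency rests on one property of the \emph{pure} solvent. Let $\mu_G^\psi$ be its Gibbs distribution in a bounded region $G$ with boundary configuration $\psi$. We say that it has \emph{strong spatial mixing} if there are constants $b_0$, $A$ and $\xi$ such that
\begin{equation}
\|\mu_G^\psi-\mu_G^{\psi'}\|_S\le A|S|\,e^{-h/\xi}\label{eq:ssm}
\end{equation}
whenever $S\subset G$ are unions of cubes of a grid of spacing $b_0$, and $\psi$ and $\psi'$ have finite energy and agree within distance $h$ of $S$. The norm is the total variation distance between the marginals on $S$. For finite-range repulsive pair potentials $\phi$ this property was studied in Ref.~\cite{mp}. G\"obel \emph{et al.}~\cite{goebel} proved it whenever $z\sup_{\mathbf q}[-\hat\chi(\mathbf q)]<1$, where $\hat\chi$ is the Fourier transform of $\chi=1-e^{-\phi}$.

Our main result is the following. \emph{If Eq.~\eqref{eq:ssm} holds, then the block sampler and the parameters $b$, $n$ and $m$ can be chosen, depending only on the pure solvent and $E_0$, such that}
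\begin{equation}
{\rm Prob}(\mathcal T\subset\mathcal A)\le p^{|\mathcal T|}\;,\qquad p=\tfrac12\,6^{-d}\;,\label{eq:peierls}
\end{equation}
\emph{for every initial configuration, every pivot and every set $\mathcal T$ of face couplings. Suppose further that $D\ge a$, that the equilibrium probability density of each colloid, given the other colloids, is at most $\kappa/L^d$, and that}
\begin{equation}
\theta\equiv c_d\,\kappa\,N_c(D/L)^d\le\tfrac12\;,\label{eq:theta}
\end{equation}
\emph{where $c_d$ depends only on $d$. Then in equilibrium a cluster contains on average at most $1/(1-\theta)$ colloids, and a move takes on average $O(\alpha^d)$ particle reflections and $O(\alpha^{d-1})$ steps of the block sampler, uniformly in $L$ and $N_c$.} The condition $D\ge a$ can always be met by enlarging the solvation spheres. No mixing is assumed near a colloid, since its solvation layer is carried along intact.

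We first convert Eq.~\eqref{eq:ssm} into a bound on ratios; results of this type are known from Refs.~\cite{alexander,feng}. Let $h>3r$ be a multiple of $3b_0$, let $\psi$ and $\psi'$ agree within $h$ of $S$, and suppose that $\epsilon_h=A|G|e^{-h/3\xi}<1$. Then the marginal densities $\pi_\psi$ and $\pi_{\psi'}$ on $S$ satisfy
\begin{equation}
(1-\epsilon_h)^2\le\pi_{\psi'}(y)/\pi_\psi(y)\le(1-\epsilon_h)^{-2}\;.\label{eq:ratio}
\end{equation}
To see this, let $Z(y,\psi)$ be the partition function of $G\setminus S$ with $y$ and $\psi$ held fixed. The ratio in Eq.~\eqref{eq:ratio} is proportional to $Z(y,\psi')/Z(y,\psi)$. Let $q_{y\psi}$ be the corresponding marginal density on the shell of points of $G$ at distance $h/3$ to $2h/3$ from $S$. No interaction reaches across this shell. Hence $Z(y,\psi)q_{y\psi}$ is the product of a factor that is the same for $\psi$ and $\psi'$ and a factor that is independent of $y$, so that
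\begin{equation}
q_{y\psi}\,q_{y'\psi'}=\Theta\,q_{y\psi'}\,q_{y'\psi}\;,\quad
\Theta=\frac{Z(y,\psi')Z(y',\psi)}{Z(y,\psi)Z(y',\psi')}\;.
\end{equation}
We take square roots and integrate over the shell. For any two of these densities, Eq.~\eqref{eq:ssm} gives $1\ge\int\sqrt{qq'}\ge\int\min(q,q')\ge1-\epsilon_h$. Thus $\Theta$ lies between the bounds in Eq.~\eqref{eq:ratio}. Since $\Theta$ is the quotient of the values of $\pi_{\psi'}/\pi_\psi$ at $y$ and $y'$, and this function has mean one under $\pi_\psi$, Eq.~\eqref{eq:ratio} follows.

Next we show that the work is almost deterministic. Set $\delta=p/8$ and $\varepsilon=2^{-2^d}p/2$. In any run on $f$, the ratio $Z_0/Z_1$ is the probability under $\mu_{B_f}^\psi$ that the core is empty. Moreover, $\psi$ has no particles within $b$ of the core. We may therefore apply Eq.~\eqref{eq:ratio} with $G=B_f$, $S=C_f$, $h=b$ and $\psi'$ empty. If $b$ is a sufficiently large multiple of $3b_0$, we obtain
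\begin{equation}
|\ln(Z_1/Z_0)-F_f|\le\delta/2\;,\label{eq:F}
\end{equation}
where $F_f=F_{\bar f}$ is the value for an empty boundary.

Let $t_{\rm mix}$ be the number of steps after which the block sampler is within total variation distance $1/4$ of equilibrium, for all initial states, all $\lambda>0$ and all $\psi$. This number can always be made finite. It suffices to include Metropolis proposals that replace the content of the block by an ideal gas at $e^{E_0}$ times the local activity. The target density is at most $e^M$ times that of this proposal, with $M=ze^{E_0}(2a)^d$, so each such step produces an equilibrium sample with probability at least $e^{-M}$.

Except with probability $(n+1)2^{-\lfloor m/t_{\rm mix}\rfloor}$, the states drawn in a run can now be coupled to independent equilibrium samples. The state $y_t$ corresponds to $\lambda_{t-1}$ in condensation and to $\lambda_t$ in evaporation. The bound on the insertion energy gives $\langle N\rangle_\lambda\le\lambda M$ and $\langle N^2\rangle_\lambda\le M+M^2$. Hence, in either direction, $y_0=y_*$ except with probability $M/n$. Both $\lambda_0z|C_f|$ and $\ln(Z_{\lambda_0}/Z_0)$ lie between $0$ and $M/n$. The mean of the last term in Eq.~\eqref{eq:w} is a left or right Riemann sum for
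\begin{equation}
\ln(Z_1/Z_{\lambda_0})=\int_{\lambda_0}^1\langle N\rangle_\lambda\,d\ln\lambda\;.
\end{equation}
The integrand is increasing, so the error is at most $M(\ln n)/n$. The variance of the same term is at most $(M+M^2)(\ln n)^2/n$. We choose first $n$ and then $m$ so large that $M(1+\ln n)/n\le\delta/4$ and
\begin{equation}
\frac Mn+\frac{16(M+M^2)(\ln n)^2}{n\delta^2}+\frac{n+1}{2^{\lfloor m/t_{\rm mix}\rfloor}}\le\varepsilon\;.
\end{equation}
Up to logarithms and factors depending on $d$, a run then takes $M^2t_{\rm mix}$ steps. By Chebyshev's inequality and Eq.~\eqref{eq:F}, it satisfies $|\ln w-F_f|\le\delta$ with probability at least $1-\varepsilon$, whatever its input.

A face coupling is activated when a uniform random number exceeds $w_\tau^{\min}/w_\tau(+)$. Its weights stem from at most $2^{2^d}$ runs on $f$ and $\bar f$. If all of these have $|\ln w-F_f|\le\delta$, the ratio is at least $e^{-4\delta}\ge1-4\delta$. Activation therefore requires an atypical run or a random number above $1-4\delta$. Select one such cause for each $\tau\in\mathcal T$. The selected events concern distinct runs or random numbers, and have probability at most $\varepsilon$ or $4\delta$ given everything generated before them. Summing over all selections gives $(2^{2^d}\varepsilon+4\delta)^{|\mathcal T|}=p^{|\mathcal T|}$, which is Eq.~\eqref{eq:peierls}.

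To bound the cluster, we identify every point with its image. A vertex then belongs to at most $3^d$ face couplings, each with at most $2^d$ vertices. Thus at most $6^{dk}$ paths through $k$ distinct face couplings leave a given vertex, and on average at most $2^{-k}$ of them are entirely active. In other words, the solvent cannot percolate.

Let $\mathcal V_j$ be the set of vertices of those faces whose blocks meet the solvation sphere of colloid $j$. These vertices lie within $3a/2$ of the sphere and hence within $2D$ of $\mathbf R_j$, a region that contains at most $(5D/a)^d$ vertices. The cluster is connected by the sets $\mathcal V_j$ and the active couplings. A shortest connection from the seed to another colloid passes through a chain of distinct colloids and uses no face coupling twice. Consecutive colloids in the chain are either within $5D$ of each other, or joined by an active path of $k>D/a$ face couplings. Given the initial configuration, Eq.~\eqref{eq:peierls} bounds the probability of a chain by the product over its links of
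\begin{equation}
J(\mathbf R,\mathbf R')=\mathbf 1_{|\mathbf R-\mathbf R'|\le5D}+\sum_{k>D/a}p^k\,W_k(\mathbf R,\mathbf R')\;.
\end{equation}
Here $W_k$ counts the paths of $k$ faces that start within $2D$ of $\mathbf R$ and end within $2D$ of $\mathbf R'$. Allowing a factor $2$ for the images, we find
\begin{align}
\int J\,d\mathbf R'&\le2(10D)^d+4(4D)^d(5D/a)^d\,2^{-D/a}\nonumber\\
&\le c_dD^d\;,
\end{align}
which defines $c_d$. We average over the colloids of a chain one by one, beginning with the last. After summation over its label, each contributes a factor of at most $\theta$. The mean number of colloids in the cluster is thus at most $\sum_{l\ge0}\theta^l=1/(1-\theta)$.

Every vertex of the cluster is reached by such a chain, followed by an active path of $k\ge0$ further face couplings that starts in the last set $\mathcal V_j$. The mean number of vertices is therefore at most $2(5D/a)^d/(1-\theta)$. The bounds used here do not depend on the initial solvent configuration, and for given colloids the mean solvent density nowhere exceeds $ze^{E_0}$. Hence $O(\alpha^d)$ particles are reflected. If a vertex of the cluster belongs to a free face, so does the first vertex of its final path. That vertex is within $3a/2$ of both the solvation sphere and its exterior, which leaves only $O((D/a)^{d-1})$ possibilities. Hence $O(\alpha^{d-1})$ face couplings are examined, each with a bounded number of sampler steps. This completes the proof.

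The order $\alpha^d$ cannot be improved. The seed arrives at a uniformly distributed position, where an impenetrable colloid overlaps on average a number of solvent particles proportional to its volume. Any algorithm that makes such a move has to displace these particles. The runs add only a surface term to this unavoidable cost.

As an application, consider stabilized colloids, for which $V$ is a hard core of diameter $(1+\gamma)D$ with fixed $0<\gamma\le1$. The colloid--solvent energy $U_j$ remains arbitrary. At an allowed position, the conditional density of colloid $j$ is proportional to the average of $e^{-U_j}$ in the system without $j$. No other solvation sphere enters the sphere of radius $(\frac12+\gamma)D$ around this position. We apply Eq.~\eqref{eq:ratio} on a grid attached to the colloid, with $G$ the union of cubes inside that sphere and $S$ the union of cubes meeting the solvation sphere. Since $h$ grows in proportion to $D$, for large $\alpha$ the average varies by less than a factor $2$ among the allowed positions. These fill at least half of the volume if $N_c(4D/L)^d\le\frac12$, so that we can take $\kappa=4$. Equation~\eqref{eq:theta} then holds up to a colloid packing fraction that depends \emph{neither} on $\alpha$ \emph{nor} on the solvent density.

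For these colloids we can also determine the dynamics. The active pair couplings are precisely the overlaps caused by the reflection. The cluster therefore contains the set $\mathcal K$ of colloids that the single-cluster Dress--Krauth algorithm would move in the absence of solvent. For $i\in\mathcal K$ and $j\notin\mathcal K$, the sets $\mathcal V_i$ and $\mathcal V_j$ are at least $\gamma D/\sqrt d-3a$ apart, and this gap can only be bridged by face couplings. For any initial configuration, the probability that a further colloid joins is thus at most
\begin{equation}
16\,|\mathcal K|\,(5D/a)^d\,2^{-\gamma D/(a\sqrt d)}\;.
\end{equation}
At fixed $N_c$, the cluster moves hence reproduce the trajectory of the solvent-free algorithm, up to an error probability per move that is exponentially small in $\alpha$. That algorithm does not involve $\alpha$ at all. For large $\alpha$ the colloid positions therefore decorrelate in as few moves as they would in vacuum.

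It remains to show that Eq.~\eqref{eq:ssm} reaches beyond the threshold of the conventional GCA. Let $\chi(\mathbf r)$ be one half of the volume fraction shared by two spheres of diameter $r$ at separation $\mathbf r$, and give the solvent the bounded repulsion $\phi=-\ln(1-\chi)$. Since $\hat\chi\ge0$, strong spatial mixing holds for every $z$ and for all bounded regions~\cite{goebel}. Our result thus applies to this solvent at \emph{all} densities. We now prove that the clusters of Ref.~\cite{ll04} percolate in it for large $z$.

If $\hat\chi\ge0$, the birth--death dynamics with unit death rate has a spectral gap of at least one, also for a position-dependent activity~\cite{kko,goebel}. For the number $N_S$ of particles in a region $S$, this means ${\rm Var}\,N_S\le\langle N_S\rangle$. When the activity in $S$ is multiplied by $e^{-t}$, the mean decreases at a rate equal to the variance, and hence remains at least $e^{-t}\langle N_S\rangle$. Integration over $0\le t\le1$ yields
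\begin{equation}
\langle e^{-N_S}\rangle\le e^{-\langle N_S\rangle/2}\;.\label{eq:void}
\end{equation}
The density $\rho$ of the pure solvent equals $z$ times the mean Boltzmann factor of a test particle. By Jensen's inequality $\rho\ge z\exp(-\rho\int\phi)$, so that $\rho\to\infty$ with $z$, uniformly in $L$. Take a cube $\Lambda$ of side $L/8$ that is more than $r$ away from its image, and condition on the particles outside $\Lambda\cup\bar\Lambda$. Equation~\eqref{eq:ssm}, applied to the test particle, shows that the density in both cubes exceeds $\rho/2$ beyond a depth that does not depend on $L$. We divide this inner part of $\Lambda$ into cells of side $r/(4\sqrt d)$ and volume $v$.

Call a cell \emph{full} if both it and its image contain at least $N_0$ particles, and mark $N_0$ in each. By Eq.~\eqref{eq:void} and Markov's inequality, $k$ given cells all fail to be full with probability at most $(2e^{N_0-\rho v/4})^k$. The GCA bonds particles at $\mathbf r\in\Lambda$ and $\mathbf r'\in\bar\Lambda$ independently, with probability $\chi(\mathbf r-\bar{\mathbf r}')$. This is bounded away from zero if $\mathbf r$ and $\bar{\mathbf r}'$ lie in the same or in adjacent cells. Call a full cell \emph{good} if its $2N_0$ marked particles are connected by the bonds among them, and if those in $\Lambda$ have a bond to a marked particle in the image of each adjacent full cell. For given positions, these events involve disjoint sets of bonds, and they fail with probability at most $\varepsilon'$, where $\varepsilon'\to0$ as $N_0\to\infty$. Thus $k$ given cells all fail to be good with probability at most
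\begin{equation}
\bigl(\varepsilon'+2e^{N_0-\rho v/4}\bigr)^k\;.
\end{equation}

The base becomes arbitrarily small if first $N_0$ and then $z$ is taken large. The standard Peierls argument, applied in successive coordinate planes, then links any two cells by a chain of good cells with probability at least $3/4$. With probability at least $1/2$, the central cell is therefore linked to half of all cells, and its marked particles belong to a cluster of order $L^d$ particles.

Finally, add a single colloid that raises the energy of each solvent particle in its solvation sphere by a finite $u>0$. For at least half of the pivots, $\Lambda$ can be centered on it. In the pure solvent, this sphere holds at most $4zD^d$ particles with probability at least $3/4$. In the presence of the colloid, the large cluster hence persists with probability at least $\frac14e^{-4uzD^d}$, and the colloid binds to it with probability at least $1-e^{-u}$. Neither bound depends on $L$. The conventional cluster grown from this colloid thus has a mean size proportional to $L^d$. By contrast, our result applies with $\kappa=1$, and the cost of the present move stays bounded as $L\to\infty$.

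Several limitations should be kept in mind. For dense hard spheres and other simple liquids, strong spatial mixing is expected away from bulk and surface phase transitions, but it has not been proved. The solvent is held at fixed activity rather than fixed particle number. Colloids on the same island move together, so that near contacts must be relaxed by other moves, and strong depletion attraction can make $\kappa$ grow with $\alpha$. Furthermore, our constants are large and have not been optimized: for $d=3$ the grid spacing is $24b$, and a coupling has up to $256$ runs of its own. We have not implemented the algorithm, and the size ratio at which it becomes advantageous in practice is open. Since the move is exact for all parameter values, these can be tuned empirically without introducing any bias.

In summary, drawing bonds from local work values removes the solvent percolation threshold from geometric cluster algorithms, while keeping them exact, non-local and rejection-free. The requirement that the solvent be dilute is replaced by the requirement that it have strong spatial mixing. Under this condition, a colloid in a dilute, stable suspension is moved across the system at a cost proportional to its own volume, at any solvent density.

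\end{document}
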